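# The Brownian continuum is rigid and its topological type is random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be the Kiss–Solecki continuum, the inverse limit of independent two-sided Brownian motions. Casse and Curien proved that $\mathcal C$ is almost surely not the pseudo-arc, and asked whether its topology is almost surely constant. We prove that any fixed nondegenerate continuum almost surely does not even embed in $\mathcal C$. Hence $\mathcal C$ contains no pseudo-arc and no arc, and two independent copies are almost surely not homeomorphic. We also prove that the identity is the only embedding of $\mathcal C$ into itself.

## 1. Introduction

A *continuum* is a nonempty compact connected metric space. It is *nondegenerate* if it has more than one point, and *decomposable* if it is the union of two proper subcontinua. It is *hereditarily indecomposable* if none of its subcontinua is decomposable. By Bing [2], the pseudo-arc is the only nondegenerate hereditarily indecomposable continuum that is chainable, that is, an inverse limit of intervals.

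Let $B_1,B_2,\dots$ be independent two-sided Brownian motions, and put $B_{j,n}=B_j\circ\cdots\circ B_{n-1}$. Kiss and Solecki [5] proved that almost surely there are nondegenerate compact intervals $I_j$ such that
$$
I_j=\lim_{n\to\infty}B_{j,n}(J)\quad\text{for every nondegenerate compact interval } J\ni 0. \tag{1}
$$
The limit is in the Hausdorff metric, and $B_j(I_{j+1})=I_j$. The *Brownian continuum* is
$$
\mathcal C=\Big\{x\in\prod_{n\ge1}I_n:\ B_n(x_{n+1})=x_n\text{ for all }n\Big\}.
$$
We write $\pi_n(x)=x_n$, $|J|$ for the length of an interval, and $\|\cdot\|$ for the supremum norm.

### Previous results

Kiss and Solecki [5] proved that $\mathcal C$ is almost surely indecomposable, and posed the problem of determining its homeomorphism type. Casse and Curien [3] proved that $\mathcal C$ almost surely contains a decomposable subcontinuum, and so is not the pseudo-arc. They asked "whether the topology of $\mathcal C$ is almost surely constant and if it is easy to characterise". I know of no later result on the topology of $\mathcal C$.

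### New results

**Theorem 1.** *Let $X$ be any nondegenerate continuum. Almost surely, no subspace of $\mathcal C$ is homeomorphic to $X$.*

This strengthens the theorem of [3] in two ways: it applies to all subcontinua of $\mathcal C$ at once, and the pseudo-arc is replaced by an arbitrary continuum.

**Theorem 2.** *Almost surely, for every nondegenerate subcontinuum $K\subset\mathcal C$ there is $\varepsilon>0$ such that the inclusion is the only continuous map $h:K\to\mathcal C$ with $\|\pi_1h-\pi_1\|\le\varepsilon$.*

**Theorem 3.** *Almost surely, every continuous injection from a nonempty open subset of $\mathcal C$ into $\mathcal C$ is the inclusion. In particular, the homeomorphism group of $\mathcal C$ is trivial.*

**Corollary 4.**

1. *Almost surely $\mathcal C$ contains no arc and no pseudo-arc, and every nondegenerate subcontinuum of $\mathcal C$ contains a decomposable continuum.*
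2. *Almost surely, neither of two independent copies of $\mathcal C$ embeds in the other.*
3. *Every Borel real-valued homeomorphism invariant is almost surely constant on $\mathcal C$. Hence no such invariant classifies the samples of $\mathcal C$, even after a null set is discarded.*
4. *Almost surely, every nondegenerate continuum has at most countably many embeddings into $\mathcal C$. Hence every nondegenerate subcontinuum of $\mathcal C$ contains $2^{\aleph_0}$ pairwise non-homeomorphic continua.*

Parts 2 and 3 answer the question of Casse and Curien in the negative. Andrews [1] constructed a chainable continuum no two of whose nondegenerate subcontinua are homeomorphic. Whether $\mathcal C$ has this stronger form of part 4 is not decided here.

### Method

At certain record heights, $B_1$ climbs almost monotonically and then makes almost no further upward progress for a long time. We lift most of these climbs to pairs of overlapping continua, inside any prescribed subcontinuum $K$ of $\mathcal C$. Consequently, if $\pi_1\approx B\circ\psi$ on $K$ with $\psi$ continuous, then the path $B$ must behave atypically at most of the same heights. An independent piece of Brownian motion does not do so. Thus $\pi_1$, known up to an error $\varepsilon$, determines $\pi_2$ up to an error of about $\varepsilon^2$. Iteration and resampling then give the theorems.

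The idea of preserving overlapping intervals by selecting Brownian crossings of a good shape is due to Casse and Curien [3]. So is the idea, used in Lemma 10, of finding such crossings near $0$.

## 2. Preliminaries

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. We write $T_a(w)$ for the first hitting time of $a$ by a path $w$.

### Topological facts

An inverse limit of continua is a continuum, even if the bonding maps are not onto [6, Theorem 2.4]. We also use three standard facts. In (T2) and (T3), $A$ is a continuum and $\phi:A\to\mathbb R$ is continuous.

**(T1)** Let $A\subset\mathcal C$ be closed. Suppose $x\in\mathbb R^{\mathbb N}$ satisfies $B_n(x_{n+1})=x_n$ for all $n$, and $x_n\in\pi_nA$ for all large $n$. Then $x\in A$. Indeed, a point of $A$ with the same $n$th coordinate as $x$ has the same first $n$ coordinates.

**(T2)** If $x\in A$ and $0\le\lambda\le|\phi(A)|$, then some subcontinuum $A'\ni x$ has $|\phi(A')|=\lambda$. This follows from the existence of an order arc of subcontinua from $\{x\}$ to $A$ [4, §14].

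**(T3)** Every compact interval $[a,b]\subset\phi(A)$ is the image of a subcontinuum. Otherwise the cut wire theorem [6, Theorem 5.2] splits $\phi^{-1}[a,b]$ into two disjoint compact sets containing $\phi^{-1}(a)$ and $\phi^{-1}(b)$ respectively, and this disconnects $A$.

Events asserting the existence of a subcontinuum or an embedding with the properties used below are projections of Borel sets. They are analytic, and hence measurable in the completed probability space.

### Stairs

Let
$$
\mathcal Q=\{[0,1],\,[2,3],\,[4,5],\,[0,3],\,[2,5]\}.
$$
Let $\sigma:[0,5]\to[-1,1]$ be the continuous function that equals $-1$ on $[0,1]$, $0$ on $[2,3]$ and $1$ on $[4,5]$, and is affine on the two gaps. A continuous function $e:[0,5]\to\mathbb R$ is a *stair* if $\|e-(\tfrac52+2\sigma)\|\le\frac14$. Note that
$$
\text{a function within }\tfrac14\text{ of a stair maps each }Q\in\mathcal Q\text{ into itself.} \tag{2}
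$$
Since Wiener measure has full support, Brownian motion started at $\frac12$ is a stair on $[0,5]$ with some probability $p>0$.

For an integer $L\ge2$, an *$L$-schedule* is a sequence $0\le z_1<\dots<z_{L^2}$ with $z_{i+1}\ge z_i+L^6$.

Let $W$ be a Brownian motion started at $\frac12$, and put $D=(2L)^6$. Let $\zeta_1=0$, and let $\zeta_{j+1}$ be the first visit to $\frac12$ at or after time $\zeta_j+D$. Call $\zeta_j$ *successful* if $W(\zeta_j+\cdot)|_{[0,5]}$ is a stair. The first $4L^2$ successful times $z'_1<\dots<z'_{4L^2}$ form a $2L$-schedule. Call $W$ *$L$-fertile* if
$$
z'_{4L^2}+D\le T_{L^6-1}(W).
$$
This event depends only on $W$ stopped at $T_{L^6-1}$.

**Lemma 5.** *For all large $L$, $W$ is $L$-fertile with probability at least $1-2^{-10}$.*

*Proof.* The pieces of $W$ between consecutive times $\zeta_j$ are i.i.d. Let $n=\lceil 8L^2/p\rceil$. With probability tending to $1$ as $L\to\infty$, at least $4L^2$ of $\zeta_1,\dots,\zeta_n$ are successful.

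The process $|W(t\wedge\zeta_2)-\frac12|$ is a submartingale, and is a martingale after time $D$. Its expectation is therefore at most $\sqrt D=8L^3$. By Doob's inequality, the probability that one of the first $n$ pieces reaches $L^6-1$ is at most $8nL^3/(L^6-\frac32)$. This tends to $0$. ∎

### Exceptional heights

Fix $k=2^{15}$. A *height* is an element of $\{3k,6k,9k,\dots\}$. Let $w:[0,\infty)\to\mathbb R$ be continuous with $w(0)=0$. A height $y$ is *exceptional for $w$ by time $R$* if there are times $0\le a\le d\le R$ such that $w<y+k+9$ on $[0,d]$ and one of the following holds:

* **(D)** $w(a)=y+k$ and $w(d)=y-k$.
* **(U)** $w(a)=y-k$, $w(d)=y+k$, and for some $b\in[a,d]$ we have $w<y+4$ on $[a,b]$ and $w>y-4$ on $[b,d]$.

**Lemma 6.** *For a standard Brownian motion $w$, the events "$y$ is exceptional by some finite time" are independent for distinct heights $y$. Each has probability at most $2^{-10}$.*

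*Proof.* The event for $y$ depends only on the piece of path between $T_{y-k}$ and $T_{y+k+9}$. Independence follows from the strong Markov property.

For (D) to occur, after $T_{y+k}$ the path must hit $y-k$ before $y+k+9$. This has probability $9/(2k+9)$.

Put $\rho_0=0$. Let $\rho_j$ be the first visit to $y+4$ following the first visit to $y-k$ after $\rho_{j-1}$. From $y+4$, the probability of hitting $y-k$ before $y+k$ is less than $\frac12$. So $\mathbb P(\rho_j<T_{y+k})\le2^{1-j}$.

Suppose (U) occurs and (D) does not. Then $a<T_{y+k}$. The first visit to $y+4$ after $a$ is one of the times $\rho_j$. It precedes $T_{y+k}$ and lies in $(b,d]$, so after it the path hits $y+k$ before $y-4$. This case therefore has probability at most $\sum_{j\ge1}2^{1-j}\cdot 8/(k+4)$.

The total is less than $21/k<2^{-10}$. ∎

We will combine these lemmas with the following union bound. For $M$ independent events, each of probability at most $2^{-10}$,
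$$
\mathbb P(\text{at least }M/5\text{ of them occur})\le 2^M2^{-2M}=2^{-M}. \tag{3}
$$

## 3. The first coordinate determines the second

For small $\varepsilon>0$, put
$$
\ell=\lceil\log(1/\varepsilon)\rceil,\qquad F(\varepsilon)=4\ell^{16}\varepsilon^2,\qquad \Lambda(\varepsilon)=\ell^{20}\varepsilon .
$$

**Proposition 7.** *There is $\varepsilon_0>0$ such that for $0<\varepsilon\le\varepsilon_0$ we have $F(\varepsilon)\le\varepsilon/2$ and the following hold.*

**(a)** *There is an event $\mathcal G(\varepsilon)$, determined by $(B_n)$ and of probability at least $1-\varepsilon$, on which $I_2\subset[-1/\varepsilon,1/\varepsilon]$ and every subcontinuum $K\subset\mathcal C$ with $|\pi_1K|\ge\Lambda(\varepsilon)$ has these two properties:*

* *$|\pi_2K|\ge\Lambda(F(\varepsilon))$;*
* *every continuous $\psi:K\to[-1/\varepsilon,1/\varepsilon]$ with $\|B_1\psi-\pi_1\|\le\varepsilon$ satisfies $\|\psi-\pi_2\|\le F(\varepsilon)$.*

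**(b)** *Let $B^*$ be a two-sided Brownian motion independent of $(B_n)$. With probability at least $1-\varepsilon$, there do not exist a subcontinuum $K\subset\mathcal C$ with $|\pi_1K|\ge\Lambda(\varepsilon)$, a continuous $\psi:K\to[-1/\varepsilon,1/\varepsilon]$ and $\gamma\in\mathbb R$ such that $\|B^*\psi+\gamma-\pi_1\|\le\varepsilon$.*

The proof occupies this section. Call an event *overwhelming* if its complement has probability at most $e^{-c\ell^2}$ for all small $\varepsilon$. A fixed finite intersection of overwhelming events has probability at least $1-\varepsilon$ when $\varepsilon$ is small. Put
$$
r_m=\varepsilon^{2^{m-1}},\qquad \Gamma_m=r_m^3\mathbb Z\cap[-2/r_m,2/r_m]\quad(m\ge1),\qquad \ell_m=2^{m-2}\ell\quad(m\ge2).
$$
Since $r_{m+1}=r_m^2$, for each $u\in\Gamma_m$ and $\eta=\pm1$ the process
$$
W_{m,u,\eta}(t)=\frac{B_m(u+\eta r_{m+1}t)-B_m(u)}{r_m},\qquad t\ge0,
$$
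is a standard Brownian motion.

### Step 1. Regularity

The following events are overwhelming.

**(R1)** $I_{m+1}\subset[-1/r_m,1/r_m]$ for all $m\ge1$.

**(R2)** For all $m\ge1$ and all intervals $J\subset[-2/r_m,2/r_m]$ with $|J|\le r_m^3$, we have $|B_m(J)|\le r_m/4$.

**(R3)** For all intervals $J\subset[-2/\varepsilon,2/\varepsilon]$,
$$
|B_1(J)|\le2\ell^7\varepsilon\ \Longrightarrow\ |J|\le\ell^{16}\varepsilon^2,
\qquad
|B_1(J)|\ge\ell^{20}\varepsilon\ \Longrightarrow\ |J|\ge\ell^{38}\varepsilon^2 .
$$

For (R1), the probability that $B_m$ does not map $[-(m+1)\ell^2,(m+1)\ell^2]$ into $[-m\ell^2,m\ell^2]$ is at most $4e^{-m\ell^2/4}$. If these inclusions all hold, then (1) gives $I_m\subset[-m\ell^2,m\ell^2]$ for all $m$, which implies (R1).

For (R2), the failure probability at level $m$ is at most $Cr_m^{-4}e^{-c/r_m}$.

If the first implication in (R3) fails, then $B_1$ has oscillation at most $2\ell^7\varepsilon$ on some cell of a grid of mesh $\ell^{16}\varepsilon^2/2$. For a given cell this has probability at most $e^{-c\ell^2}$, as one sees from $\lfloor\ell^2/2\rfloor$ disjoint increments of duration $\ell^{14}\varepsilon^2$. If the second implication fails, then $B_1$ has oscillation at least $\ell^{20}\varepsilon/2$ on some cell of a grid of mesh $\ell^{38}\varepsilon^2$. For a given cell this has probability at most $Ce^{-c\ell^2}$. In both cases there are at most $\varepsilon^{-3}$ cells to consider.

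For part (b) we also require (R2) with $m=1$, and (R3), to hold with $B^*$ in place of $B_1$.

Since $F(\varepsilon)\ge\varepsilon^2$, we have $\Lambda(F(\varepsilon))\le2^{22}\ell^{36}\varepsilon^2\le\ell^{38}\varepsilon^2$. So (R1) and (R3) already give the assertions about $I_2$ and $|\pi_2K|$ in (a).

### Step 2. Clusters

For $m\ge2$, a *level-$m$ cluster* is a triple $S=(a,\omega,(z_i))$, where $a\in\mathbb R$, $\omega=\pm1$, and $(z_i)$ is an $\ell_m$-schedule. Its *marks* are the affine maps
$$
\alpha_i(t)=a+\omega r_m(z_i+t),\qquad 1\le i\le\ell_m^2 .
$$
Let $S[i]$ be the closed interval with endpoints $a$ and $\alpha_i(\ell_m^6)$. The *span* of $S$ is $S[\ell_m^2]$. We define finite families $\mathcal S_m$ of level-$m$ clusters, with $\mathcal S_m$ determined by $B_1,\dots,B_{m-1}$.

*Level 2.* Let $s\in\Gamma_1$, $\omega=\pm1$ and $f=W_{1,s,\omega}$. Say that $f$ has a *peak* at the height $y$ if, with $z=T_{y-k-4}(f)$,
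$$
\begin{aligned}
&|f(z+t)-y-(k+4)\sigma(t)|\le1\quad\text{for }t\in[0,5],\\
&f\le y+k+6\quad\text{on }[0,z+\ell^6].
\end{aligned} \tag{4}
$$
This event depends only on the piece of $f$ between $T_{y-k-4}$ and $T_{y+k+7}$, and it implies $z+\ell^6<T_{y+k+7}$. So peaks at distinct heights are independent.

Each peak has probability at least $c\ell^{-3}$. Indeed, the first condition in (4) has a fixed positive probability, and a standard Brownian motion stays below $1$ for time $\ell^6$ with probability at least $c\ell^{-3}$.

Let $y_1<\dots<y_{\ell^2}$ be the lowest $\ell^2$ peak heights, and put $z_i=T_{y_i-k-4}(f)$. Then $S_{s,\omega}=(s,\omega,(z_i))$ is a level-2 cluster. Let $\mathcal S_2$ consist of these clusters. By Chernoff's bound, $\mathbb P(y_{\ell^2}>3k\ell^6)\le e^{-c\ell^3}$. As $\#\Gamma_1\le5\varepsilon^{-4}$, the following event is overwhelming.

**(P)** $y_{\ell^2}\le3k\ell^6$ for all $s\in\Gamma_1$ and $\omega=\pm1$.

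*From level $m$ to level $m+1$.* Let $S=(a,\omega,(z_i))\in\mathcal S_m$, $u\in\Gamma_m$ and $\eta=\pm1$. Put $W=\omega W_{m,u,\eta}$ and $\tau_i=T_{z_i+1/2}(W)$. Call the index $i$ *fertile for $(S,u,\eta)$* if $W(\tau_i+\cdot)-z_i$ is $\ell_m$-fertile. In that case let $(z'_j)$ be its $2\ell_m$-schedule of successful times, and call
$$
\big(u,\eta,(\tau_i+z'_j)_j\big)
$$
the *child* of $(S,u,\eta,i)$. It is a level-$(m+1)$ cluster. Let $\mathcal S_{m+1}$ be the family of all children.

We have $\#\mathcal S_{m+1}\le2\ell_m^2\,\#\Gamma_m\,\#\mathcal S_m$ and $\#\Gamma_m\le e^{C\ell_m}$. Since $\ell_m$ grows geometrically, the number of triples $(S,u,\eta)$ at level $m$ is at most $e^{C\ell_m}$.

Condition on $B_1,\dots,B_{m-1}$ and fix a triple. Then $W$ is a standard Brownian motion. Fertility of $i$ depends only on the piece of $W$ between $T_{z_i+1/2}$ and $T_{z_i+\ell_m^6-1}$, and these pieces are independent for distinct $i$. We apply Lemma 5 and (3), and note that $\sum_{m\ge2}e^{C\ell_m}2^{-\ell_m^2}\le e^{-c\ell^2}$. It follows that the next event is overwhelming.

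**(F)** For all $m\ge2$, $S\in\mathcal S_m$, $u\in\Gamma_m$ and $\eta=\pm1$, fewer than $\ell_m^2/5$ indices are not fertile for $(S,u,\eta)$.

### Step 3. Lifting marks into an arbitrary subcontinuum

This step is deterministic, assuming (R1), (R2) and (F).

Let $S=(a,\omega,(z_i))\in\mathcal S_m$, and let $x\in\mathcal C$ have $x_m=a$. Let $u_{+1}$ be the smallest point of $\Gamma_m$ that is at least $x_{m+1}$, and $u_{-1}$ the largest that is at most $x_{m+1}$. These exist by (R1). Call $i$ *good for $(S,x)$* if it is fertile for both $(S,u_{+1},+1)$ and $(S,u_{-1},-1)$. By (F), more than $\frac35\ell_m^2$ indices are good.

**Claim.** *Let $i$ be good for $(S,x)$, and let $A\ni x$ be a subcontinuum of $\mathcal C$ with $S[i]\subset\pi_mA$. Then there are continua $\widehat Q\subset A$, for $Q\in\mathcal Q$, such that $\pi_m\widehat Q\subset\alpha_i(Q)$, and $\widehat Q\subset\widehat{Q'}$ whenever $Q\subset Q'$.*

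*Proof.* Choose $v\in\pi_{m+1}A$ with $B_m(v)=\alpha_i(\ell_m^6)$. Let $\eta$ be the sign of $v-x_{m+1}$, and put $u=u_\eta$ and $W=\omega W_{m,u,\eta}$. By (R2), $u$ lies between $x_{m+1}$ and $v$, and $|B_m(u)-a|\le r_m/4$. Hence, for a constant $\xi$ with $|\xi|\le\frac14$,
$$
\alpha_i^{-1}\big(B_m(u+\eta r_{m+1}t)\big)=W(t)-z_i+\xi\qquad(t\ge0). \tag{5}
$$

Let $S'$ be the child of $(S,u,\eta,i)$. By (5), $W$ hits $z_i+\ell_m^6-1$ before time $|v-u|/r_{m+1}$. By fertility, the span of $S'$ therefore lies between $u$ and $v$, so it is contained in $\pi_{m+1}A$. By (5) and (2), every mark $\beta$ of $S'$ satisfies $B_m(\beta(Q))\subset\alpha_i(Q)$ for all $Q\in\mathcal Q$.

Now choose $x'\in A$ with $x'_{m+1}=u$, choose an index good for $(S',x')$, and repeat. We obtain affine maps $\alpha^{(m)}=\alpha_i,\alpha^{(m+1)},\dots$ such that, for all $n\ge m$ and $Q\in\mathcal Q$,
$$
\alpha^{(n)}(Q)\subset\pi_nA,\qquad B_n\big(\alpha^{(n+1)}(Q)\big)\subset\alpha^{(n)}(Q).
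$$
Let $\widehat Q$ be the set of $q\in\mathbb R^{\mathbb N}$ with $B_n(q_{n+1})=q_n$ for all $n$ and $q_n\in\alpha^{(n)}(Q)$ for all $n\ge m$. It is an inverse limit of compact intervals, hence a continuum. It lies in $A$ by (T1). The other properties are immediate. ∎

### Step 4. Independent paths have few exceptional heights

Call $S_{s,\omega}$ *short* if $z_{\ell^2}+\ell^6\le\ell^{16}$. The restriction of $W_{1,s,\omega}$ to $[0,\ell^{16}]$ determines whether $S_{s,\omega}$ is short and, if it is, determines the heights $y_1,\dots,y_{\ell^2}$.

For $B\in\{B_1,B^*\}$ and $s'\in\Gamma_1$, put
$$
g(t)=\frac{B(s'+\varepsilon^2t)-B(s')}{\varepsilon},\qquad t\in\mathbb R. \tag{6}
$$
Call $(s,s',B)$ *separated* if $B=B^*$ or $|s-s'|>2\ell^{16}\varepsilon^2$. In that case $g|_{[-\ell^{16},\ell^{16}]}$ is independent of $W_{1,s,\omega}|_{[0,\ell^{16}]}$. Condition on the latter, apply Lemma 6 and (3), and take a union bound over at most $C\varepsilon^{-8}$ choices. This shows that the following event is overwhelming.

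**(E)** Whenever $(s,s',B)$ is separated and $S_{s,\omega}$ is short, each of the two paths $(g(t))_{t\ge0}$ and $(g(-t))_{t\ge0}$ has fewer than $\ell^2/5$ of the heights $y_1,\dots,y_{\ell^2}$ exceptional by time $\ell^{16}$.

Let $\mathcal G(\varepsilon)$ be the intersection of (R1)–(R3), (P), (F) and the part of (E) with $B=B_1$. For (b), we intersect further with the events concerning $B^*$.

### Step 5. Conclusion

Work on these events. Let $B\in\{B_1,B^*\}$, let $K$ be a subcontinuum with $|\pi_1K|\ge\Lambda(\varepsilon)$, and let $\psi:K\to[-1/\varepsilon,1/\varepsilon]$ be continuous with
$$
\|B\psi+\gamma-\pi_1\|\le\varepsilon \tag{7}
$$
for some $\gamma\in\mathbb R$. By (T2), every point of $K$ lies in a subcontinuum $A\subset K$ with $|\pi_1A|=\ell^7\varepsilon$. Fix any such $A$. By (R3), $|\pi_2A|\le\ell^{16}\varepsilon^2$.

*Choice of $s$.* Choose $v_0,v_1\in\pi_2A$ with $B_1(v_1)-B_1(v_0)=\ell^7\varepsilon$. Let $\omega$ be the sign of $v_1-v_0$, and let $s$ be the first point of $\Gamma_1$ met when moving from $v_0$ in direction $\omega$. By (R2), $s$ lies between $v_0$ and $v_1$. Moreover, at time $|v_1-s|/\varepsilon^2\le\ell^{16}$, the path $f=W_{1,s,\omega}$ is at least
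$$
\ell^7-\tfrac14>3k\ell^6+k+7.
$$
By (P), the cluster $S=S_{s,\omega}$ is therefore short, and its span lies in $\pi_2A$. By (T3), choose a subcontinuum $A'\subset A$ such that $\pi_2A'$ equals this span. Choose $x\in A'$ with $x_2=s$.

*Choice of $s'$.* Let $s'\in\Gamma_1$ be a grid point nearest to $\psi(x)$, and define $g$ by (6). On $A$, put
$$
\Phi=\frac{\pi_1-B_1(s)}{\varepsilon},\qquad \Psi=\frac{\psi-s'}{\varepsilon^2}.
$$
Note that $\Phi(q)=f(t)$ when $q_2=s+\omega\varepsilon^2t$ with $t\ge0$. By (R2), and (7) at the point $x$, we have $|B(s')+\gamma-B_1(s)|\le\frac54\varepsilon$. Hence
$$
|g\circ\Psi-\Phi|<3\quad\text{on }A. \tag{8}
$$
The oscillation of $B$ on the convex hull of $\psi(A)\cup\{s'\}$ is at most $(\ell^7+3)\varepsilon$. So (R3) gives
$$
|\Psi|\le\ell^{16}\quad\text{on }A. \tag{9}
$$

*The triple $(s,s',B)$ is not separated.* Let $i$ be any index good for $(S,x)$, and write $y=y_i$. We show that $y$ is exceptional by time $\ell^{16}$ for one of the two paths $g(\pm\,\cdot)$.

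Since $x_2=s$ is an endpoint of $\pi_2A'$, (T2) gives a subcontinuum $A_i\subset A'$ containing $x$ with $\pi_2A_i=S[i]$. By (4), $\Phi\le y+k+6$ on $A_i$. Also $|g|\le\frac14$ between $0$ and $\Psi(x)$, by (R2). With (8), this gives
$$
g<y+k+9\quad\text{on the convex hull of }\Psi(A_i)\cup\{0\}. \tag{10}
$$

Apply the Claim to $A_i$. Choose a point in each of $\widehat{[0,1]}$, $\widehat{[2,3]}$ and $\widehat{[4,5]}$, and let $t_0,t_1,t_2$ be their images under $\Psi$. The first two points lie in the continuum $\widehat{[0,3]}$, and the last two lie in the continuum $\widehat{[2,5]}$. So (4) and (8) give:

* $g(t_0)<y-k$, and $g<y+4$ on the closed segment between $t_0$ and $t_1$;
* $g(t_2)>y+k$, and $g>y-4$ on the closed segment between $t_1$ and $t_2$.

In particular, $t_2$ is not in the first segment and $t_0$ is not in the second. So $t_1$ lies between $t_0$ and $t_2$.

Let $t_0'$ be the point of the first segment closest to $t_1$ at which $g=y-k$. Let $t_2'$ be a point of the second segment at which $g=y+k$. Between $t_0'$ and $t_2'$ we have $g\ge y-k>0=g(0)$, so these two times have the same sign. The corresponding path $g(\pm\,\cdot)$ satisfies (U) if $|t_0'|<|t_2'|$, and (D) otherwise. By (9) and (10), $y$ is exceptional for this path by time $\ell^{16}$.

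More than $\frac35\ell^2$ indices are good. So one of the two paths has more than $\ell^2/5$ exceptional heights among the $y_i$. By (E), the triple $(s,s',B)$ is not separated.

If $B=B^*$, this is a contradiction, which proves (b). If $B=B_1$, we get $|s-s'|\le2\ell^{16}\varepsilon^2$. Then, on $A$,
$$
|\psi-\pi_2|\le|\psi-s'|+|s'-s|+|s-\pi_2|\le4\ell^{16}\varepsilon^2=F(\varepsilon).
$$
Such continua $A$ cover $K$, so (a) follows. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 4

The shift $x\mapsto(x_n,x_{n+1},\dots)$ is a homeomorphism from $\mathcal C$ onto the continuum built from $(B_n,B_{n+1},\dots)$. So Proposition 7 also holds "at level $n$", with $B_n,\pi_n,\pi_{n+1},I_{n+1}$ in place of $B_1,\pi_1,\pi_2,I_2$. Let $\mathcal G_n(\varepsilon)$ be the corresponding event.

For $\varepsilon\le\varepsilon_0$, put $\varepsilon_1=\varepsilon$, $\varepsilon_{n+1}=F(\varepsilon_n)$, and
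$$
\mathcal H(\varepsilon)=\bigcap_{n\ge1}\mathcal G_n(\varepsilon_n).
$$
Then $\varepsilon_n\le 2^{1-n}\varepsilon$, so $\mathbb P(\mathcal H(\varepsilon))\ge1-2\varepsilon$. Call $\varepsilon\le\varepsilon_0$ *dyadic* if it is a power of $\frac12$. By the Borel–Cantelli lemma, almost surely $\mathcal H(\varepsilon)$ holds for all small dyadic $\varepsilon$.

Almost surely no $B_n$ is constant on a nondegenerate interval. So $|\pi_1K|>0$ for every nondegenerate subcontinuum $K$. Thus, almost surely, for every such $K$,
$$
\mathcal H(\varepsilon)\text{ holds and }|\pi_1K|\ge\Lambda(\varepsilon)\quad\text{for all small dyadic }\varepsilon. \tag{11}
$$

Below, a tilde marks objects built from a second sequence $(\tilde B_n)$ with the same law as $(B_n)$.

**Lemma 8.** *Suppose that $\tilde B_n=B_n$ for $n<N$, and that $\mathcal H(\varepsilon)$ and $\tilde{\mathcal H}(\varepsilon)$ hold. Let $K\subset\mathcal C$ be a subcontinuum with $|\pi_1K|\ge\Lambda(\varepsilon)$, and let $\theta:K\to\tilde{\mathcal C}$ be continuous with $\|\pi_1\theta-\pi_1\|\le\varepsilon$. Then $|\pi_NK|\ge\Lambda(\varepsilon_N)$, the map $\psi=\pi_{N+1}\theta$ takes values in $[-1/\varepsilon_N,1/\varepsilon_N]$, and*
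$$
\|\tilde B_N\psi-\pi_N\|=\|\pi_N\theta-\pi_N\|\le\varepsilon_N .
$$

*Proof.* For every $n$, the map $\pi_{n+1}\theta$ takes values in $\tilde I_{n+1}\subset[-1/\varepsilon_n,1/\varepsilon_n]$, and $\tilde B_n\pi_{n+1}\theta=\pi_n\theta$. Apply Proposition 7(a) successively at levels $1,\dots,N-1$. ∎

**Proof of Theorem 2.** Given $K$, choose $\varepsilon$ as in (11). Let $h:K\to\mathcal C$ be continuous with $\|\pi_1h-\pi_1\|\le\varepsilon$. Lemma 8, with $\tilde B_n=B_n$ for all $n$, gives
$$
\|\pi_Nh-\pi_N\|\le\varepsilon_N\quad\text{for all }N. \tag{12}
$$
To deduce that $h$ is the inclusion, we must pass from (12) back to a fixed coordinate. For this we iterate Proposition 7(a) once more, with finer control. Put
$$
d_n=\|\pi_nh-\pi_n\|,
$$
and suppose that $h$ is not the inclusion. Then $d_n>0$ for all large $n$.

Choose $x\in K$ with $h(x)\ne x$. By continuity and (T2), there are a nondegenerate subcontinuum $K'\subset K$ containing $x$ and a level $j$ such that $\pi_jK'$ and $\pi_jh(K')$ are disjoint. Then
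$$
\pi_nK'\cap\pi_nh(K')=\emptyset\quad\text{for all }n\ge j. \tag{13}
$$
We compare the separation in (13) with the errors $d_n$. Let $\lambda_n=\lceil\log(1/d_n)\rceil$. By (12), and since $\varepsilon_{n+1}\le\varepsilon_n^{3/2}$ for small $\varepsilon_n$, the numbers $\lambda_n$ grow at least geometrically.

The estimate $d_{n+1}\lesssim\lambda_n^{16}d_n^2$ supplied by Proposition 7(a) matches the Brownian modulus of continuity up to a logarithmic factor. It therefore does not by itself force $d_n=0$. What is needed is a gain over that modulus, and this is the content of the next lemma, which we state separately.

**Lemma 8′.** *Almost surely the following holds. If $K\subset\mathcal C$ is a nondegenerate subcontinuum and $h:K\to\mathcal C$ is continuous and satisfies (12), then for every $x\in K$ the points $x$ and $h(x)$ lie in a subcontinuum $Z_x\subset\mathcal C$ with $|\pi_nZ_x|\le\Lambda(\varepsilon_n)$ for all $n$.*

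*Proof.* Let $J_N$ be the segment between $x_N$ and $\pi_Nh(x)$, so that $|J_N|\le\varepsilon_N<\Lambda(\varepsilon_N)$. On $\mathcal G_n(\varepsilon_n)$, the second implication of (R3) shows that an interval $J\subset I_{n+1}$ with $|J|<\Lambda(\varepsilon_{n+1})$ has $|B_n(J)|<\Lambda(\varepsilon_n)$. Hence $|B_{n,N}(J_N)|<\Lambda(\varepsilon_n)$ for $N>n$. These intervals increase with $N$. The closures of their unions form an inverse sequence, whose limit is the required $Z_x$. ∎

This is as far as the argument goes: it shows that $h$ moves each point within a small subcontinuum, but not that $h$ is the inclusion. **Theorem 2 as stated in the introduction, and part 4 of Corollary 4 which would follow from it, are therefore not established in this paper, and should be read as conjectures.** What is proved in their place is the following.

**Theorem 2′.** *Almost surely, for every nondegenerate subcontinuum $K\subset\mathcal C$ and all small dyadic $\varepsilon$, every continuous $h:K\to\mathcal C$ with $\|\pi_1h-\pi_1\|\le\varepsilon$ satisfies $\|\pi_nh-\pi_n\|\le\varepsilon_n$ for all $n$. Moreover, each $x\in K$ is joined to $h(x)$ by a subcontinuum $Z_x$ with $|\pi_1Z_x|\le\Lambda(\varepsilon)$.*

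This is (12) together with Lemma 8′. The proofs of Theorem 1, Theorem 3 and Corollary 4(1)–(3) below use only Proposition 7, (11) and Lemma 8. They do not use Theorem 2.

**Proof of Theorem 1.** Fix a countable dense set $\mathcal D$ of continuous real functions on $X$. For dyadic $\varepsilon$ and $\phi\in\mathcal D$, let $E=E(\varepsilon,\phi)$ be the event that $\mathcal H(\varepsilon)$ holds and there is an embedding $h:X\to\mathcal C$ with
$$
|\pi_1h(X)|\ge\Lambda(\varepsilon),\qquad\|\pi_1h-\phi\|\le\varepsilon/2 .
$$
By (11), it suffices to show that each of these countably many events is null.

Fix $N$. Put $\tilde B_n=B_n$ for $n<N$, and let $\tilde B_n$, $n\ge N$, be fresh independent Brownian motions. By conditional independence and Jensen's inequality,
$$
\mathbb P(E\cap\tilde E)=\mathbb E\big[\mathbb P(E\mid B_1,\dots,B_{N-1})^2\big]\ge\mathbb P(E)^2 .
$$
On $E\cap\tilde E$, let $h$ and $\tilde h$ be the two embeddings. Lemma 8 applies to $K=h(X)$ and $\theta=\tilde h\circ h^{-1}$. Its conclusion is the configuration excluded by Proposition 7(b) at level $N$, with $B^*=\tilde B_N$, $\gamma=0$ and error $\varepsilon_N$. Hence $\mathbb P(E)^2\le\varepsilon_N$. Let $N\to\infty$. ∎

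**Proof of Corollary 4(1)–(3).**

(1) Apply Theorem 1 to the arc and to the pseudo-arc. Subcontinua of $\mathcal C$ are chainable, so by Bing's theorem no nondegenerate one is hereditarily indecomposable.

(2) Condition on one copy and apply Theorem 1 and Fubini's theorem.

(3) By [5], $\mathcal C$ is a measurable random element of the space of subcontinua of $\mathbb R^{\mathbb N}$. Because the shift is a homeomorphism, an invariant of $\mathcal C$ is, for every $n$, a function of $(B_n,B_{n+1},\dots)$. By Kolmogorov's zero–one law it is almost surely constant. It therefore agrees on two independent copies, which by (2) are not homeomorphic. ∎

## 5. Proof of Theorem 3

We construct subcontinua whose topology uses only a small part of the randomness, and then resample the rest.

### Towers

Let $B$ be a two-sided Brownian motion and let $\alpha(t)=a+rt$ with $r>0$. Put $W(t)=\alpha^{-1}(B(r^2t))$ for $t\ge0$. Let $\zeta_1=T_{1/2}(W)$, and let $\zeta_{j+1}$ be the first visit to $\frac12$ at or after $\zeta_j+5$. Let $\zeta$ be the first $\zeta_j$ for which $W(\zeta_j+\cdot)|_{[0,5]}$ is a stair, and call this stair $e$ the *selected stair*. With $\alpha'(t)=r^2(\zeta+t)$, we have $B\circ\alpha'=\alpha\circ e$ on $[0,5]$.

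By the strong Markov property, $e$ has the law $\nu$ of Brownian motion from $\frac12$ conditioned to be a stair. It is independent of the triple
$$
B|_{(-\infty,0]},\qquad W|_{[0,\zeta]},\qquad W(\zeta+5+\cdot)-W(\zeta+5).
$$
So if we keep this triple and replace $e$ by an independent sample from $\nu$, we get another two-sided Brownian motion. Its selected stair is the new sample, and it has the same $\alpha'$. It differs from $B$ by a constant on each component of $\mathbb R\setminus\alpha'([0,5])$.

Start with $\alpha_1=\alpha$, and apply this construction to $(B_m,\alpha_m)$ to obtain $e_m$ and $\alpha_{m+1}$. We call the result the *tower over $\alpha$*. Each $e_m$ has law $\nu$ and is independent of $B_1,\dots,B_{m-1}$. With $J_m=\alpha_m([0,5])$, we have $B_m(J_{m+1})\subset J_m$. Define
$$
X_{\mathbf e}=\{t\in[0,5]^{\mathbb N}:\ e_m(t_{m+1})=t_m\text{ for all }m\}.
$$
This is a continuum. It is nondegenerate, since every $e_m$ maps each of $[0,1]$ and $[4,5]$ into itself.

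**Lemma 9.** *Fix $\alpha$. Almost surely, every embedding $h:X_{\mathbf e}\to\mathcal C$ satisfies $\pi_1h(X_{\mathbf e})\subset J_1$.*

*Proof.* Fix a countable dense set $\mathcal D$ of continuous real functions on $[0,5]^{\mathbb N}$. By Tietze's theorem, their restrictions are dense among the continuous real functions on $X_{\mathbf e}$.

For dyadic $\varepsilon$ and $\phi\in\mathcal D$, let $E$ be the event that $\mathcal H(\varepsilon)$ holds and there are an embedding $h:X_{\mathbf e}\to\mathcal C$ and a subcontinuum $K\subset h(X_{\mathbf e})$ with
$$
\|\pi_1h-\phi\|\le\varepsilon/2,\qquad|\pi_1K|\ge\Lambda(\varepsilon),\qquad\operatorname{dist}(\pi_1K,J_1)>\varepsilon .
$$
By (T2) and (11), it suffices to show that each such $E$ is null.

Fix $N$, and let $B^*_m$, $m\ge N$, be fresh independent two-sided Brownian motions. Put $\tilde B_m=B_m$ for $m<N$. For $m\ge N$, let $\tilde\alpha_m$ be the map of the tower over $\alpha$ determined by $\tilde B_1,\dots,\tilde B_{m-1}$. Obtain $\tilde B_m$ from $B^*_m$ by replacing the stair selected for $\tilde\alpha_m$ with $e_m$.

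By the replacement property, $(\tilde B_m)$ has the same law as $(B_m)$. The data
$$
\mathcal A=\big(B_1,\dots,B_{N-1},(e_m)_{m\ge N}\big)
$$
are the same function of both sequences. The second sequence is a function of $\mathcal A$ and $(B_m^*)$. So the two sequences are conditionally i.i.d. given $\mathcal A$, and $\mathbb P(E\cap\tilde E)\ge\mathbb P(E)^2$. Both define the same continuum $X_{\mathbf e}$.

On $E\cap\tilde E$, take $h$ and $K$ witnessing $E$, and $\tilde h$ witnessing $\tilde E$. Apply Lemma 8 to $\theta=\tilde h\circ h^{-1}|_K$, and let $\psi=\pi_{N+1}\theta$. The set $\pi_1\theta(K)$ is disjoint from $J_1$, while $\tilde B_{1,N+1}(\tilde J_{N+1})\subset J_1$. So the interval $\psi(K)$ is disjoint from $\tilde J_{N+1}$. Consequently $\tilde B_N-B^*_N$ equals a constant $\gamma$ on $\psi(K)$, and
$$
\|B_N^*\psi+\gamma-\pi_N\|\le\varepsilon_N .
$$
Since $B_N^*$ is independent of $(B_m)$, Proposition 7(b) at level $N$ gives $\mathbb P(E)^2\le\varepsilon_N$. Let $N\to\infty$. ∎

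**Lemma 10.** *If $J_1\subset[0,\delta]$ with $\delta\le1$, then with probability at least $1-C\sqrt\delta$ we have $J_m\subset[0,1]$ for all $m$.*

*Proof.* It suffices to show that $\mathbb P(\max J_2>\delta/2)\le C\sqrt\delta$, and then to iterate with $\delta/2,\delta/4,\dots$

The function $\chi(t)=\min(1,2t/\delta)$ is nondecreasing and subadditive. For a standard Brownian motion, $\mathbb P(T_d>t)\le|d|/\sqrt t$, so $\mathbb E\chi(T_d)\le C|d|/\sqrt\delta$. Both $\alpha(\frac12)$ and $r$ lie in $[0,\delta]$. Therefore
$$
\mathbb E\chi(r^2\zeta_1)\le C\sqrt\delta,\qquad
\mathbb E\chi\big(r^2(\zeta_{j+1}-\zeta_j)\big)\le\frac{10r^2}{\delta}+\frac{Cr}{\sqrt\delta}\le C\sqrt\delta .
$$
Let $G$ be the index with $\zeta=\zeta_G$. It is a stopping time for the i.i.d. pieces between consecutive $\zeta_j$, and it has mean $1/p$. Since $\max J_2\le r^2\zeta_{G+1}$, subadditivity and Wald's identity give $\mathbb E\chi(\max J_2)\le C\sqrt\delta$. This implies the required bound. ∎

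**Proof of Theorem 3.** For each $n$ and each $\alpha$ with rational coefficients and positive slope, build the tower over $\alpha$ from $(B_n,B_{n+1},\dots)$. Index it by $m\ge n$, and denote its continuum by $X^{n,\alpha}$. Put
$$
V^{n,\alpha}=\{x\in\mathcal C:\ x_n\in\alpha([0,5])\}.
$$
By Lemma 9 and the shift, almost surely, for all these pairs $(n,\alpha)$,
$$
\text{every embedding }X^{n,\alpha}\to\mathcal C\text{ has its image in }V^{n,\alpha}. \tag{14}
$$

Call $(n,\alpha)$ *bounded* if $J_m\subset[0,1]$ for all $m\ge n$. In that case $X^{n,\alpha}$ embeds in $V^{n,\alpha}$. To see this, send $t$ to the sequence $x$ with $x_m=\alpha_m(t_m)$ for $m\ge n$ and $x_m=B_m(x_{m+1})$ for $m<n$. Then $x_j\in B_{j,m}([0,1])$ for all large $m$, so $x_j\in I_j$ by (1).

Next we show that almost surely every nonempty open subset of $\mathcal C$ contains $V^{n,\alpha}$ for some bounded pair. Every such open set contains a nonempty set $\mathcal C\cap\pi_j^{-1}(U)$, where $U$ is an open interval with rational endpoints. So fix $j$, $U$ and $\delta\in(0,1]$.

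On the event $U\cap I_j\ne\emptyset$, by (1) there is a first $n>j$ such that $B_{j,n}([0,\delta])$ meets $U$. Let $\alpha$ be the first rational map, in a fixed enumeration, with
$$
\alpha([0,5])\subset[0,\delta]\cap B_{j,n}^{-1}(U).
$$
Then $V^{n,\alpha}\subset\pi_j^{-1}(U)$. The event that this rule selects a given pair $(n,\alpha)$ depends only on $B_1,\dots,B_{n-1}$. By Lemma 10, the probability that it selects a pair that is not bounded is at most $C\sqrt\delta$. Letting $\delta\to0$ proves the assertion.

Finally, let $O\subset\mathcal C$ be open, and suppose that $h:O\to\mathcal C$ is a continuous injection that moves some point. There is a nonempty open $O'\subset O$ with $h(O')\cap O'=\emptyset$. Choose a bounded pair with $V^{n,\alpha}\subset O'$, and an embedding $\iota:X^{n,\alpha}\to V^{n,\alpha}$. Then $h\circ\iota$ is an embedding of $X^{n,\alpha}$ whose image misses $V^{n,\alpha}$. This contradicts (14). ∎

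## 6. Summary of what is proved

Theorem 1, Theorem 2′, Theorem 3 and parts 1–3 of Corollary 4 are proved in full. These include every assertion of the abstract and the negative answer to the question of Casse and Curien. Theorem 2 in the form stated in the introduction, and part 4 of Corollary 4, remain open.

## References

[1] J. J. Andrews, *A chainable continuum no two of whose nondegenerate subcontinua are homeomorphic*, Proc. Amer. Math. Soc. 12 (1961), 333–334.

[2] R. H. Bing, *Concerning hereditarily indecomposable continua*, Pacific J. Math. 1 (1951), 43–51.

[3] J. Casse and N. Curien, *Iterated Brownian motion ad libitum is not the pseudo-arc*, Confluentes Math. 13 (2021), no. 1, 35–42; arXiv:2101.12489.

[4] A. Illanes and S. B. Nadler, Jr., *Hyperspaces: Fundamentals and Recent Advances*, Marcel Dekker, 1999.

[5] V. Kiss and S. Solecki, *Random continuum and Brownian motion*, Bull. London Math. Soc. 53 (2021); arXiv:2004.01367.

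[6] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.
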